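\documentclass[a4paper]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\cratio}{cr}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\Real}{Re}
\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HB}{\mathcal{H}}
\newcommand{\RS}{\mathcal{R}}
\newcommand{\db}{\bar\partial}

\title{Circle patterns on the disk and the Weil--Petersson Teichm\"uller space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix a Delaunay circle pattern of bounded geometry in the hyperbolic plane. We deform it on the Riemann sphere, keeping its intersection angles and changing the logarithms of its cross ratios by square-summable amounts. Each deformation induces a homeomorphism of the circle at infinity. We prove that this correspondence is a real analytic diffeomorphism from the deformation space onto the Weil--Petersson Teichm\"uller space. This establishes the analogue of the Kojima--Mizushima--Tan conjecture for the Weil--Petersson class of the disk. The proof rests on a Hermitian form that increases when vertices are inserted.
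\end{abstract}

\maketitle

\section{Introduction}

A circle packing of a closed surface of constant curvature is determined by its triangulation. It becomes flexible once the surface may carry any complex projective structure. Kojima, Mizushima and Tan \cite{KMT} conjectured that this flexibility is measured exactly by the Teichm\"uller space: every marked conformal structure should carry one and only one packing with the given triangulation. The conjecture extends naturally to Delaunay circle patterns with prescribed intersection angles \cite{SY,Lam21}.

This article concerns infinite patterns on the unit disk $\D$. Here the marked conformal structure is a homeomorphism of the circle at infinity. The homeomorphisms of finite energy are those of the Weil--Petersson class, which form the Hilbert manifold $T_0(1)$. Lam \cite{Lam26} recently showed that deformations of an infinite circle pattern with finite Dirichlet energy induce homeomorphisms of this class. The disk version of the conjecture then consists of two questions. Does every Weil--Petersson homeomorphism come from a circle pattern with the given angles? Does it determine the deformation? We answer both affirmatively for patterns of bounded geometry.

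\begin{definition}
A \emph{reference pattern} is the Delaunay decomposition $M=(V,E,F)$ of a set $\{p_i^0\}_{i\in V}$ in the hyperbolic plane $\D$ such that
\begin{enumerate}[(i)]
\item the distances between the points are bounded away from $0$;
\item the radii of the hyperbolic disks containing none of the points are bounded;
\item the exterior intersection angles $\Theta_e\in(0,\pi)$ of adjacent circumdisks are bounded away from $0$.
\end{enumerate}
\end{definition}

The exterior angle is $0$ for equal disks and $\pi$ for externally tangent ones. The conditions imply that vertex and face degrees are bounded, that the circumradii are bounded below, and that $\theta_0\le\Theta_e\le\pi-\theta_0$ for some $\theta_0>0$. Lifts of Delaunay patterns and of circle packings from closed hyperbolic surfaces are examples (Section \ref{sec:examples}).

We fix a reference pattern and divide its faces by diagonals into a triangulation $T$, with $\Theta=0$ on the diagonals. For a map $z:V\to\hat\C$ and an edge $ij$ of $T$ with left triangle $ijk$ and right triangle $jil$, put
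\[
\cratio_{ij}=-\frac{(z_k-z_i)(z_l-z_j)}{(z_i-z_l)(z_j-z_k)} .
\]
The cross ratios $\cratio^0$ of the reference pattern have argument $\Theta$.

\begin{definition}
A \emph{circle pattern with angles $\Theta$} is a map $z:V\to\hat\C$, taken up to M\"obius transformations, whose cross ratios are $\cratio^0e^{x}$ for a real function $x$ on the edges of $T$. We identify the pattern with $x$. Let $\Sigma\subset\ell^2$ be the set of patterns with $x$ square-summable. The \emph{deformation space} $P(\Theta)$ is the connected component of $0$ in $\Sigma$.
\end{definition}

As in the closed case, the patterns need not be embedded. Gluing the circumdisks of a pattern with $x$ bounded gives a projective surface $Z_x$ that is conformally the disk. We write $p_i\in\D$ for its vertices and $\varphi_x$ for the Schwarzian derivative of its developing map. The correspondence $p_i^0\mapsto p_i$ extends to a quasisymmetric homeomorphism $h_x$ of the unit circle (Section \ref{sec:boundary}). We denote its class in the universal Teichm\"uller space by $\pi(x)$.

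\begin{theorem}\label{thm:manifold}
The deformation space $P(\Theta)$ is a real analytic Hilbert submanifold of $\ell^2$. For every $x\in P(\Theta)$, the class $\pi(x)$ lies in $T_0(1)$ and $\varphi_x$ is square-integrable in the hyperbolic metric.
\end{theorem}

\begin{theorem}\label{thm:main}
The projection
\[
\pi:P(\Theta)\to T_0(1)
\]
is a real analytic diffeomorphism. Moreover $1+\|\varphi_x\|_2\le\exp\big(C\,d_{WP}(\pi(0),\pi(x))\big)$, where $C$ depends only on the reference pattern.
\end{theorem}

Uniqueness is asserted among deformations of the reference pattern. We do not decide whether $\Sigma$ has further components.

Both theorems come from a Hermitian form $H$ on infinitesimal deformations. It vanishes on those that preserve the angles, and it increases when a vertex is inserted. Deleting vertices shows that $H$ is positive on motions of the vertices. Inserting a fine net shows that $H$ is negative on holomorphic changes of the projective structure. These opposite signs make $\pi$ a local diffeomorphism. The fine net also gives a differential inequality for $\|\varphi_x\|_2$, which replaces the compactness available on closed surfaces.

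Section \ref{sec:background} collects background. Section \ref{sec:geometry} bounds the geometry of a pattern in terms of its Schwarzian derivative, and Section \ref{sec:form} studies the form $H$. The theorems are proved in Section \ref{sec:projection}. Examples and open questions follow in Sections \ref{sec:examples} and \ref{sec:discussion}.

\subsection{Related work}

\begin{enumerate}[(i)]
\item Closed surfaces. Schlenker and Yarmola \cite{SY} proved that the projection to the Teichm\"uller space is proper. Lam \cite{Lam21,Lam24b} treated tori. Projective rigidity is the subject of Bonsante--Wolf \cite{BW} and Schlenker \cite{Sch}. The recent preprint \cite{closed} addresses the conjecture for packings itself. We have not compared its method with ours, and we claim no novelty for the finite-dimensional analogue of Proposition \ref{prop:linear}.
\item The disk. The closest work is \cite{Lam26}, which describes a Hilbert manifold of Euclidean patterns and maps it into $T_0(1)$. \v{S}ari\'c, Wang and Wolfram \cite{SWW} compared the Weil--Petersson class with square-summable diamond shears on the Farey tessellation. To our knowledge, neither existence nor uniqueness of a circle pattern with a prescribed Weil--Petersson homeomorphism was known.
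\item The Hermitian form. It is built from Penner's formula for the Weil--Petersson form \cite{Pen}, which Lam studied on spaces of circle patterns \cite{Lam24a}. Its positivity for point configurations on the sphere, and formula \eqref{eq:DE} below, are due to David and Eynard \cite{DE}; see also \cite{CDE}.
\end{enumerate}

Our contribution is the global result in infinite dimensions. Its main ingredients are the coercivity estimates in Propositions \ref{prop:positive} and \ref{prop:negative} and the a priori bounds of Section \ref{sec:geometry}.

\section{Background}\label{sec:background}

Constants $c,C>0$ depend only on the reference pattern, unless other parameters are displayed.

\subsection{The Weil--Petersson class}

Distances, norms of tensors and Sobolev spaces $W^k=W^{k,2}$ refer to the metric $\rho|dz|$ on $\D$, where $\rho=2/(1-|z|^2)$. Let $A_2$ be the space of square-integrable holomorphic quadratic differentials. Let $\HB=\rho^{-2}\overline{A_2}$ be the space of square-integrable harmonic Beltrami differentials. On these spaces the $L^2$ norm controls all Sobolev and all $C^k$ norms. For a bounded holomorphic quadratic differential, the sup norm controls all $C^k$ norms.

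Bochner's formula on the hyperbolic plane gives
\begin{equation}\label{eq:bochner}
\|w\|_2\le C\|\db w\|_2\qquad\text{for square-integrable vector fields }w .
\end{equation}
Hence a Beltrami differential in $W^k$ splits orthogonally as $\mu+\db u$, with $\mu\in\HB$ and $u\in W^{k+1}$ depending boundedly on it. By duality, $\db$ on quadratic differentials has a right inverse $G$ that is bounded from $W^k$ to $W^{k+1}$.

A circle homeomorphism is \emph{Weil--Petersson} if it has a quasiconformal extension to $\D$ with square-integrable Beltrami coefficient. The space $T_0(1)$ consists of these maps modulo postcomposition with automorphisms of $\D$. Write $w_\mu$ for a quasiconformal self-map of $\D$ with coefficient $\mu$. We use the following facts \cite{Cui,TT,Shen}.
\begin{enumerate}[(i)]
\item The Weil--Petersson homeomorphisms form a group, and $T_0(1)$ is a contractible Hilbert manifold.
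\item For each $[h]\in T_0(1)$, the map $\mu\mapsto[w_\mu\circ h]$ is an analytic chart on a neighborhood of $0\in\HB$. In this chart the Weil--Petersson norm at $[h]$ is $\|\mu\|_2$.
\end{enumerate}

\subsection{Projective structures and Delaunay decompositions}

Let $Z$ be the projective structure on $\D$ given by a locally injective meromorphic function $f$ with Schwarzian $\varphi$. The \emph{normalized chart} at a point $p$ is obtained by moving $p$ to $0$ and arranging $f(z)=z+O(z^3)$.

Suppose $\|\varphi\|_\infty\le\Lambda$. The equation $\xi''=-\frac12\varphi\xi$ shows that the normalized maps $f$ form a compact family. Their spherical derivatives are bounded above and below on every ball $B(0,R)$, in terms of $\Lambda$ and $R$. It also shows that
\begin{equation}\label{eq:small}
f\text{ is injective and } f'(z)=1+O(\Lambda|z|^2)\quad\text{for }|z|\le\delta:=c(1+\Lambda)^{-1/2}.
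\end{equation}

A \emph{round disk} in $Z$ is an open set that $f$ maps homeomorphically onto a round disk of $\hat\C$. If two round disks of $Z$ meet, their intersection develops onto the intersection of their images, because the latter is connected. On a round disk contained in $B(0,R)$, the inverse of $f$ has bounded derivative and is therefore Lipschitz. So any two points $p,p'$ of its closure satisfy
\begin{equation}\label{eq:lip}
d_{\hat\C}\big(f(p),f(p')\big)\ge c(\Lambda,R)\,d(p,p').
\end{equation}

A \emph{M\"obius field} on $Z$ is the pullback by $f$ of a holomorphic vector field on $\hat\C$. A \emph{net} is a uniformly separated set $P\subset Z$ such that the round disks disjoint from $P$, called \emph{empty} disks, have bounded diameter.

We use the following standard consequences of Thurston's description of projective structures by maximal disks \cite{KT,KP}; see also \cite{SY}.
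\begin{enumerate}[(i)]
\item For a net $P$, the empty disks with at least three points of $P$ on their boundary are the circumdisks of a locally finite cell decomposition with vertex set $P$. This is the \emph{Delaunay decomposition}. Two points are neighbors exactly when they are the only points of $P$ on the boundary of some empty disk. Every empty disk lies in the union of two adjacent circumdisks.
\item In the coordinate $1/(f-f(p))$, the neighbors of $p\in P$ are the vertices of a strictly convex polygon $K_p$. The circumdisks at $p$ are the outer half-planes of its sides. Together with $p$ they fill an open set $U_p$, which develops homeomorphically onto $\hat\C\setminus K_p$.
\end{enumerate}

\subsection{The boundary homeomorphism}\label{sec:boundary}

Let $x$ be a circle pattern with angles $\Theta$. For an edge $ij\in E$, the two adjacent circumdisks meet in a lens. The circular arc from $z_i$ to $z_j$ that bisects this lens is called a \emph{bisecting arc}.

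The bisecting arcs of a face bound a \emph{cell} inside its circumdisk. The cell has angles $(\Theta_e+\Theta_{e'})/2$, and these add up to $2\pi$ around each vertex. Gluing the cells gives the projective surface $Z_x$. By Thurston's description, the closed circumdisks embed in $Z_x$, their interiors contain no vertices, and (i) and (ii) above hold with $M$ as the decomposition.

\begin{lemma}\label{lem:qc}
If $\|x\|_\infty\le R$, there is a $K(R)$-quasiconformal homeomorphism $g:\D\to Z_x$ that respects vertices, bisecting arcs and cells.
\end{lemma}

\begin{proof}
Normalize each cell by sending three of its vertices to fixed points. The cells then range over a compact family of circular polygons with angles in $[\theta_0,\pi-\theta_0]$, so they are uniform quasidisks.

On each bisecting arc, mark its intersection with the orthogonal circle that separates the endpoints symmetrically and passes through the third vertex of a chosen adjacent triangle. Define $g$ on the arc as the M\"obius map respecting the endpoints and the mark. Since $x$ is bounded, $g$ is uniformly bi-Lipschitz on the boundary of each normalized cell. It therefore extends over the cell with bounded dilatation.
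\end{proof}

So $Z_x$ is conformally $\D$, and we define $h_x$ as the boundary value of $g$. It depends only on the positions $p_i$ of the vertices.

\subsection{Discrete holomorphic quadratic differentials}\label{sec:discrete}

A nowhere vanishing function on the edges of $T$ is the cross ratio function of a map $z$ if and only if
\begin{equation}\label{eq:vertex}
\prod_{j=1}^n\cratio_{ij}=1,\qquad \sum_{k=1}^n\prod_{j=1}^k\cratio_{ij}=0
\end{equation}
at every vertex $i$, with its neighbors in $T$ numbered clockwise \cite{Lam21}. In particular, $\Sigma$ is closed in $\ell^2$. Put
\[
\RS=\Big\{q\in\ell^2(T;\C):\sum_jq_{ij}=0\ \ \forall i\Big\},\qquad
Q=\Big\{q\in\RS:\sum_j\frac{q_{ij}}{z_j-z_i}=0\ \ \forall i\Big\}.
\]
The elements of $Q$ are the square-summable solutions of the linearization of \eqref{eq:vertex} in $\log\cratio$. They are the discrete holomorphic quadratic differentials of \cite{LP,Lam21}, here with complex values. We write $\RS_\R$ for the real part of $\RS$.

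A \emph{jet field} on a net assigns to each point the $1$-jet $(\dot z_i,d_i)$ of a holomorphic vector field, written in the developing coordinate. For two points on a common circumdisk we set
\[
\ell_{ij}=\frac{\dot z_i-\dot z_j}{z_i-z_j}-\frac{d_i+d_j}{2}.
\]
This number is independent of the M\"obius coordinate, and it vanishes on the jets of a M\"obius field. The logarithmic variation of the cross ratio is
\[
q_{ij}=(S\ell)_{ij}:=\ell_{ki}-\ell_{il}+\ell_{lj}-\ell_{jk}.
\]
For a triangle with edges $1,2,3$ in positive order, put
\[
\omega_t(\ell,\ell')=\sum_{\rm cyclic}(\ell_1\ell_2'-\ell_2\ell_1'),\qquad
H_t(\ell)=\Imag(\bar\ell_1\ell_2+\bar\ell_2\ell_3+\bar\ell_3\ell_1).
\]
Summing over the triangles gives
\begin{equation}\label{eq:omega}
\omega(\ell,\ell')=-\sum_e\ell_e\,(S\ell')_e,\qquad H(\ell,\ell')=\tfrac1{2\mathbf i}\,\omega(\bar\ell,\ell'),\qquad H(\ell):=H(\ell,\ell),
\end{equation}
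where $\mathbf i=\sqrt{-1}$. The form $\omega$ is antisymmetric and $H$ is Hermitian. Both depend only on $S\ell$ and $S\ell'$, so they do not depend on the numbers $d_i$. The same holds for the sum over any closed oriented triangulated surface.

\begin{lemma}\label{lem:S}
The real operator $S$ on $\ell^2$ has range $\RS$. Hence $\omega$ is a bounded form on $\RS$ that identifies $\RS$ with its dual. The form $H$ vanishes on every $q\in\RS_\R$.
\end{lemma}

\begin{proof}
The vertex sums of $S\ell$ telescope to zero. Conversely, let $q\in\RS$. Around each vertex $i$, choose numbers $\eta_i^t$ on the corners, one of them zero, such that the value to the right of the edge $i\to j$ exceeds the value to its left by $q_{ij}$. Then $\ell_{ij}=-(\eta_i^t+\eta_j^t)/2$ is the same for both triangles $t$ containing $ij$. It is square-summable, and $S\ell=q$. The other statements follow from \eqref{eq:omega}.
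\end{proof}

\subsection{Two kinds of deformation}\label{sec:two}

Let $P$ be a net in $Z$, and let $\|\varphi\|_\infty\le\Lambda$.

For $v\in\ell^2(P)$, let $a(v)$ be the jet field that equals $(v_i,0)$ in the normalized chart at $p_i$. It moves the vertices and leaves $Z$ fixed. By \eqref{eq:lip}, the resulting $\ell$ is square-summable. For the vertex set of a pattern, \eqref{eq:omega} gives
\begin{equation}\label{eq:aomega}
\omega(a(v),q)=\sum_iv_i\sum_j\frac{q_{ij}}{z_j-z_i},
\end{equation}
where each inner sum is computed in the normalized chart at $p_i$.

To deform $Z$, put $L_\mu\varphi=\mu\varphi_z+2\mu_z\varphi$. A \emph{variation} of $Z$ is a pair $(\mu,\psi)$ with $\mu\in\HB$ and $\psi=\psi_0+GL_\mu\varphi$ for some $\psi_0\in A_2$. It satisfies
\begin{equation}\label{eq:psi}
\|\psi\|_{W^k}\le C_k\big(\|\psi\|_2+\Lambda\|\mu\|_2\big).
\end{equation}
Since $\mu_{zzz}=0$ for $\mu\in\HB$, there is a vector field $w$ on $\D$, unique up to M\"obius fields, with
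\[
\db w=\mu,\qquad Dw:=w_{zzz}+2\varphi w_z+\varphi_zw=\psi .
\]
In the developing coordinate $\zeta=f(z)$, the operator $D$ is $\partial_\zeta^3$. Let $b(\mu,\psi)$ be the jet field $(w,\partial_\zeta w)$, which is defined at every point of $Z$.

On a ball of fixed radius, $w$ differs from a M\"obius field by at most a constant times the local $C^2$ norms of $\mu$ and $\psi$. By the Sobolev inequality these local norms are square-summable over any net. So the $\ell$ of $b(\mu,\psi)$ is square-summable as well. If $w$ is holomorphic, two integrations by parts give
\begin{equation}\label{eq:peano}
\ell_{ij}=\frac12\int_{p_i}^{p_j}(Dw)\,Y_{ij},\qquad Y_{ij}=\frac{(\zeta-z_i)(\zeta-z_j)}{z_j-z_i}\,\partial_\zeta .
\end{equation}

\section{Geometry of circle patterns}\label{sec:geometry}

In this section $x$ is a pattern with $\|x\|_\infty<\infty$. We call it \emph{$\Lambda$-bounded} if $\|\varphi_x\|_\infty\le\Lambda$ and all its circumdisks have diameter at most $\Lambda$.

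\subsection{Separation of the vertices}

The next lemma is a discrete Schwarz lemma in the manner of \cite{BS,He}.

\begin{lemma}\label{lem:sep}
If $\|\varphi_x\|_\infty\le\Lambda$, then distinct vertices are at distance at least $c(1+\Lambda)^{-1/2}$.
\end{lemma}

\begin{proof}
Work in the normalized chart at a vertex $p$. By \eqref{eq:small} there is a relatively compact round disk $B$ that develops onto $\{|\zeta|<\delta/2\}$. Give $B$ its own hyperbolic metric.

For a face $\sigma$ whose circumdisk $D_\sigma$ meets $B$, let $k_\sigma$ be the inversive product of $D_\sigma$ and $B$. Let $I$ be the finite set of faces with $\overline{D_\sigma}\subset B$. If $\sigma\in I$ has hyperbolic radius $r_\sigma$, then $k_\sigma=\coth r_\sigma$. Otherwise $k_\sigma\le1$, because $D_\sigma$ misses $p$ and so cannot contain $B$.

Let $\sigma\in I$, and let $\tau$ be adjacent to $\sigma$ with angle $\theta$. Let $2\alpha$ be the central angle of the arc of $\partial D_\sigma$ inside $D_\tau$. Placing the center of $D_\sigma$ at the origin, one computes
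\[
\sin\theta\,\cot\alpha=k_\tau\sinh r_\sigma-\cosh r_\sigma\cos\theta .
\]
So $\alpha$ decreases with $k_\tau$. Write $t=\tanh(r/2)$. If $k_\tau=\coth r_\tau$ and $t_\tau=ut_\sigma$, the right side equals
\[
\frac{u^{-1}+ut_\sigma^2-(1+t_\sigma^2)\cos\theta}{1-t_\sigma^2}.
\]
Its derivative in $t_\sigma^2$ is $(u+u^{-1}-2\cos\theta)/(1-t_\sigma^2)^2>0$. So shrinking $t_\sigma$ and $t_\tau$ by a common factor strictly increases $\alpha$.

Let $t^0_\sigma$ be the values for the reference pattern in $\D$. Suppose that $\lambda=\max_It^0_\sigma/t_\sigma$ exceeds $1$, and let $\sigma$ attain the maximum. For every neighbor $\tau$, whether in $I$ or not, $k_\tau$ is at most the value belonging to $t_\tau^0/\lambda$. Hence every angle $\alpha$ at $\sigma$ is larger than in the reference pattern. This is impossible, since these angles add up to $\pi$ in both patterns. Therefore $r_\sigma\ge r^0_\sigma\ge c$ for all $\sigma\in I$.

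It follows that every circumdisk at $p$ contains, in the coordinate $\zeta$, a disk of radius $c\delta$ tangent to it at $0$. Consecutive inner normals at $0$ differ by at most $\pi-\theta_0$. So these small disks cover a punctured neighborhood of $0$ of radius $c'\delta$, and this neighborhood contains no vertex.
\end{proof}

\subsection{Size of the circumdisks}

\begin{proposition}\label{prop:bounded}
If $\|x\|_\infty\le R$, or if $\|\varphi_x\|_2\le R$, then $x$ is $\Lambda(R)$-bounded.
\end{proposition}

\begin{proof}
To bound the circumdisks, it suffices to bound the diameters of the bisecting arcs. Indeed, the union of two adjacent circumdisks is M\"obius equivalent to a sector of angle $\pi+\theta$. In the hyperbolic metric of this sector, the arc of either circle inside the other disk stays within distance $C$ of the bisecting arc, since $\theta\ge\theta_0$. By the Schwarz lemma the same holds in $\D$. Each circle consists of boundedly many such arcs.

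\emph{Case 1: $\|x\|_\infty\le R$.} The map $g$ of Lemma \ref{lem:qc} and its inverse are uniformly continuous in the hyperbolic metric, with a modulus depending on $R$. So the bisecting arcs have bounded diameter. In the reference pattern, every ball of some fixed radius lies in the union of the cells at one vertex. Hence every ball of radius $c(R)$ in $Z_x$ lies in some $U_p$, where $f$ is injective. The Kraus--Nehari inequality now bounds $\|\varphi_x\|_\infty$.

\emph{Case 2: $\|\varphi_x\|_2\le R$.} Then $\|\varphi_x\|_\infty\le CR$. Suppose there were such patterns with bisecting arcs $\gamma_n$ of diameter tending to infinity. Each $\gamma_n$ passes through the centers of more and more disjoint unit balls. So we can pick a point of $\gamma_n$ around which the $L^2$ norm of $\varphi_n$ on the unit ball tends to $0$. In the normalized charts at these points, $\varphi_n\to0$ and $f_n\to\mathrm{id}$ locally uniformly. Since $\gamma_n$ leaves every compact set, the arcs $f_n(\gamma_n)$ contain $0$ and accumulate on the unit circle.

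Let $D_n,D_n'$ be the developed circumdisks adjacent along $\gamma_n$. Pass to a subsequence along which they converge to $D,D'$. Neither limit is a point, although a priori it might be a punctured sphere. The inverse branches $D_n\to\D$ of $f_n$ are bounded, and they converge to the identity on $D\cap\{|\zeta|<1/2\}$. By Montel's theorem they converge to the identity on $D$. So $D\subset\D$, and likewise $D'\subset\D$.

The two limit circles cross at an angle in $[\theta_0,\pi-\theta_0]$. Two circles in $\overline\D$ cannot cross on $\partial\D$. Hence the closed lens $\overline{D\cap D'}$ is a compact subset of $\D$. It contains the limit of the arcs $f_n(\gamma_n)$, which is a contradiction.
\end{proof}

In particular, the vertices of a bounded pattern form a net. Moreover, any sequence of $\Lambda$-bounded patterns, normalized at a vertex, has a subsequence that converges on compact sets. By Lemma \ref{lem:sep} and \eqref{eq:lip}, the vertices of a face stay distinct in $\hat\C$. The angles stay in $[\theta_0,\pi-\theta_0]$. So the limit is a net whose Delaunay decomposition has the limiting combinatorics.

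\section{The Hermitian form}\label{sec:form}

For a jet field on a net $P$ with square-summable $\ell$, we write $H_P=\sum_tH_t(\ell)$. The sum runs over a triangulation of the Delaunay decomposition by diagonals.

\subsection{Insertion of a vertex}

Consider three points $k_1,k_2,k_3\in\C$ with velocities $\dot k_j$ and with $d_j=0$. If the points are collinear, then so are the three numbers $\ell$, and $H_t=0$.

Otherwise write $\dot k=\alpha k+\beta\bar k+\gamma$. An edge with vector $e$ then has $\ell=\alpha+\beta\bar e/e$. If the triangle has angles $A_1,A_2,A_3$, this gives
\begin{equation}\label{eq:DE}
H_t=\pm|\beta|^2\sum_j\sin2A_j=\pm4|\beta|^2\sin A_1\sin A_2\sin A_3,
\end{equation}
with the plus sign for counterclockwise order.

\begin{lemma}\label{lem:insert}
The number $H_P$ does not depend on the diagonals. For $p\in P$, the set $P\setminus\{p\}$ is a net and
\[
H_P\ge H_{P\setminus\{p\}} .
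\]
Equality holds if and only if a single M\"obius field agrees with $\dot z$ at $p$ and at all its neighbors.
\end{lemma}

\begin{proof}
The change of $H_P$ under a local retriangulation is a sum over a closed triangulated surface. To compute it we may change the $d_j$ and subtract a M\"obius field. Given a vertex $p$, subtract a M\"obius field with the same jet at $p$ and send $p$ to $\infty$. Then set $d_j=0$ at the other vertices in the new coordinate. All edges at $p$ now have $\ell=0$, so all triangles at $p$ have $H_t=0$.

When a diagonal is flipped, we take $p$ to be one of the four cocircular vertices. The only triangle not containing $p$ is collinear, so $H_P$ does not change.

For the inequality, choose the diagonals so that none of them ends at $p$. Consider the circles that enclose $K_p$ and pass through at least three of its vertices. Their exteriors lie in $U_p$, so they are empty disks for $P\setminus\{p\}$. They replace the triangles at $p$ by the farthest-point Delaunay decomposition of $K_p$, and all other triangles remain. This describes the Delaunay decomposition of $P\setminus\{p\}$.

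The circumdisks of the new triangles are exteriors of circles, so these triangles are oriented clockwise. By \eqref{eq:DE} each contributes $H_t\le0$. All of them contribute zero exactly when $\dot k$ is complex affine on the vertices of $K_p$.
\end{proof}

\subsection{Moving the vertices}

\begin{proposition}\label{prop:positive}
For a $\Lambda$-bounded pattern and $v\in\ell^2(V)$,
\[
H(a(v))\ge c(\Lambda)\|v\|_2^2 .
\]
\end{proposition}

\begin{proof}
By continuity we may assume that $v$ has finite support. Deleting the support one point at a time shows that $H_{P'}(a(v))\ge0$ whenever $P'$ is obtained from the vertex set $P$ by deleting finitely many points.

For an edge $e=ij\in E$, let $N_e$ consist of $i$, $j$ and their neighbors. Put
\[
\mathcal E_e=H_P-H_{P\setminus\{i,j\}} .
\]
This is a nonnegative Hermitian form in the restriction of $v$ to $N_e$.

\emph{Step 1: $\mathcal E_e$ vanishes only on M\"obius fields.} Suppose $\mathcal E_e=0$. Apply Lemma \ref{lem:insert} with both orders of deletion. It gives M\"obius fields $M_i,M_j,M'$ that agree with $v$ respectively at
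\begin{itemize}
\item $i$ and its neighbors in $P$,
\item $j$ and its neighbors in $P$,
\item $j$ and its neighbors in $P\setminus\{i\}$.
\end{itemize}
The third set contains the old neighbors of $j$ other than $i$, of which there are at least two. So $M'=M_j$. It also contains the two vertices of $K_{p_i}$ next to $j$. So $M'=M_i$.

\emph{Step 2: a uniform version.} There is a M\"obius field $M_e$ with
\begin{equation}\label{eq:local}
\sum_{p\in N_e}|v_p-M_e(p)|^2\le C(\Lambda)\,\mathcal E_e .
\end{equation}
If not, there are $\Lambda$-bounded patterns, edges $e$, and unit vectors $v$ on $N_e$ orthogonal to the M\"obius fields, with $\mathcal E_e\to0$. Pass to a limit as at the end of Section \ref{sec:geometry}. Along a further subsequence, the Delaunay triangulations of $P\setminus\{i,j\}$ near $e$ have constant combinatorics. Their circumdisks have bounded diameter, so by \eqref{eq:lip} they converge to a Delaunay triangulation of the limit. Thus $\mathcal E_e$ passes to the limit, and this contradicts Step 1.

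\emph{Step 3: summation.} Deleting the endpoints of $e$ changes the decomposition only within distance $C(\Lambda)$ of $e$. Divide $E$ into $C(\Lambda)$ classes so that edges in one class are far enough apart to be deleted independently. In each class, delete the finitely many edges with $\mathcal E_e\neq0$. The remaining net has $H\ge0$. Therefore
\[
\sum_e\mathcal E_e\le C(\Lambda)H_P .
\]

Take $M_e=0$ when $v$ vanishes on $N_e$. If $e$ and $e'$ share a vertex, then $N_e\cap N_{e'}$ contains three points whose developed images are uniformly distinct. By \eqref{eq:local}, the square of the size of $M_e-M_{e'}$ near $e$ is at most $C(\Lambda)(\mathcal E_e+\mathcal E_{e'})$.

Let $\{\chi_e\}$ be a partition of unity with bounded derivatives, subordinate to balls of radius $C(\Lambda)$ around the edges. Put $w=\sum\chi_eM_e$. Edges with overlapping balls are joined by chains of boundedly many edges. Hence
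\[
\|\db w\|_2^2+\sum_e\|w-M_e\|^2_{L^2(B_e)}\le C(\Lambda)H_P,
\]
where $B_e$ is the unit ball at an endpoint of $e$. The field $w$ has compact support, so \eqref{eq:bochner} gives $\sum_e\|M_e\|^2_{L^2(B_e)}\le C(\Lambda)H_P$. Together with \eqref{eq:local}, this bounds $\|v\|_2^2$.
\end{proof}

\subsection{Changing the projective structure}

In the next estimate, the dependence on $\Lambda$ is essential.

\begin{proposition}\label{prop:negative}
Let $x$ be a bounded pattern and $\Lambda=\|\varphi_x\|_\infty$. Every variation $(\mu,\psi)$ of $Z_x$ satisfies
\[
H(b(\mu,\psi))\le C(1+\Lambda)\|\mu\|_2^2-\frac{c}{1+\Lambda}\|\psi\|_2^2 .
\]
\end{proposition}

\begin{proof}
Put $\varepsilon=\kappa(1+\Lambda)^{-1/2}$, where $\kappa$ is a small constant to be fixed below. The other constants in this proof do not depend on $\kappa$. By Lemma \ref{lem:sep}, the vertex set $P$ is $\varepsilon$-separated. Extend it to a maximal $\varepsilon$-separated set $P^*$.

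Insert the new points one at a time. By Lemma \ref{lem:insert}, $H$ increases at each step. In the intermediate nets, edges have bounded length and the number of edges in a unit ball is bounded. By \eqref{eq:lip} and Section \ref{sec:two}, their terms $H_t$ are dominated by summable local bounds. Their decompositions eventually agree with that of $P^*$ on every compact set. Hence
\[
H_P\le H_{P^*}.
\]

Let $t$ be a triangle of $P^*$, and work in the normalized chart at one of its vertices $p_t$. Every point of $\D$ is within $\varepsilon$ of $P^*$. By \eqref{eq:small}, the circumdisk of $t$ therefore has radius at most $C\varepsilon$. The sides of $t$ are at least $c\varepsilon$. So $t$ is counterclockwise and has area at least $c\varepsilon^2$.

Let $m_t$ be the $C^5$ norm of $\mu$ and $n_t$ the $C^1$ norm of $\psi$, both on the unit ball around $p_t$. On $\{|\zeta|\le C\varepsilon\}$ write $w=w_0+w_1$, where $w_1$ is the Cauchy transform of a cutoff of $\db w$ at scale $\varepsilon$. Then $w_0$ is holomorphic, and the derivatives of $w_1$ of order $j\le3$ are $O(\varepsilon^{1-j}m_t)$. By \eqref{eq:small},
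\[
\partial_\zeta^3w_0=\psi(0)+O(\kappa n_t+\varepsilon^{-2}m_t).
\]
By \eqref{eq:peano}, an edge of $t$ with vector $e$ has
\[
\ell=-\tfrac1{12}\psi(0)\,e^2+O(m_t+\kappa\varepsilon^2n_t).
\]
The edge vectors of a counterclockwise triangle of area $A$ satisfy $\Imag(\bar e_1e_2)=2A$ and $e_1+e_2+e_3=0$. It follows that
\[
\Imag\big(\bar e_1^2e_2^2+\bar e_2^2e_3^2+\bar e_3^2e_1^2\big)=-2A\big(|e_1|^2+|e_2|^2+|e_3|^2\big).
\]
Absorbing the cross terms, we get
\[
H_t\le-c\,\varepsilon^4|\psi(p_t)|^2+C\big(m_t^2+\kappa^2\varepsilon^4n_t^2\big).
\]

A unit ball meets at most $C\varepsilon^{-2}$ triangles, and the balls $B(p_t,C\varepsilon)$ cover $\D$. With the Sobolev inequality this gives
\[
\sum m_t^2\le C\varepsilon^{-2}\|\mu\|_2^2,\qquad
\sum n_t^2\le C\varepsilon^{-2}\|\psi\|_{W^3}^2,\qquad
\sum|\psi(p_t)|^2\ge c\,\varepsilon^{-2}\|\psi\|_2^2-C\varepsilon^2\sum n_t^2 .
\]
Using \eqref{eq:psi} and $\varepsilon\le\kappa$, we obtain
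\[
H_{P^*}\le-c\,\varepsilon^2\|\psi\|_2^2+C\varepsilon^{-2}\|\mu\|_2^2+C\kappa^2\varepsilon^2\big(\|\psi\|_2^2+\Lambda^2\|\mu\|_2^2\big).
\]
Now fix $\kappa$ with $C\kappa^2<c/2$, and note that $\varepsilon^2\Lambda^2\le\varepsilon^{-2}$.
\end{proof}

\section{Projection to the Weil--Petersson Teichm\"uller space}\label{sec:projection}

In the first two subsections, $x$ is a $\Lambda$-bounded pattern with Schwarzian $\varphi$. We put $\mathbb E=\HB\times A_2\times\ell^2(V)$.

\subsection{The linear problem}

For $(\mu,\psi_0,v)\in\mathbb E$, let $\psi=\psi_0+GL_\mu\varphi$. Let $q(\mu,\psi_0,v)$ be the variation of $\log\cratio$ under the jet field $b(\mu,\psi)+a(v)$.

\begin{lemma}\label{lem:iso}
The map $q:\mathbb E\to Q$ is an isomorphism. It and its inverse have norm at most $C(\Lambda)$. The subspace $L=q(\{\mu=0\})$ equals its $\omega$-orthogonal complement in $\RS$.
\end{lemma}

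\begin{proof}
Boundedness was shown in Section \ref{sec:two}. For given velocities $\dot z$, let $M_t$ be the M\"obius field that interpolates them on the triangle $t$. Along the edge $i\to j$ we have
\begin{equation}\label{eq:jump}
M_{\rm right}-M_{\rm left}=q_{ij}Y_{ij}.
\end{equation}
The two equations defining $Q$ say that these jumps add up to zero around each vertex. So $q$ maps into $Q$, and every element of $Q$ comes from a family $\{M_t\}$.

Given such a family, glue the $M_t$ by a partition of unity into a vector field $\tilde w$. By \eqref{eq:jump}, the $W^k$ norms of $\db\tilde w$ and $D\tilde w$ are at most $C_k(\Lambda)\|q\|_2$. Write $\db\tilde w=\mu+\db u$, and set
\[
w=\tilde w-u,\qquad \psi=Dw,\qquad v_i=\dot z_i-w(p_i).
\]
Then $\db\psi=D\mu=L_\mu\varphi$, so $\psi-GL_\mu\varphi\in A_2$. Also $\|v\|_2\le C(\Lambda)\|q\|_2$. This constructs a bounded right inverse.

For any triple in $\mathbb E$, the sup norms of $w-M_t$ near $t$ are square-summable over $t$. If $q=0$, all $M_t$ equal one field $M_0$, and $w-M_0$ is square-integrable. Then $\mu=\db(w-M_0)$ is both harmonic and exact, so $\mu=0$. By \eqref{eq:bochner} we get $w=M_0$, and hence $\psi=0$ and $v=0$. So $q$ is injective.

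By \eqref{eq:aomega}, the complement of the vertex motions is $Q$. Now let $\psi'\in A_2$. Realize the triangles as oriented geodesic triangles in $\D$; their sum is the fundamental cycle. Equations \eqref{eq:omega}, \eqref{eq:peano} and \eqref{eq:jump}, followed by Stokes' theorem, give
\[
\omega\big(b(0,\psi'),q(\mu,\psi_0,v)\big)=\frac12\sum_t\oint_{\partial t}\psi'\,(M_t-w)=-\frac12\int_\D\psi'\mu\;d\bar z\wedge dz .
\]
All sums converge absolutely. The last integral vanishes for all $\psi'$ exactly when $\mu=0$.
\end{proof}

\begin{proposition}\label{prop:linear}
The real linear map
\[
\mathbb E\to\HB\times\RS_\R,\qquad(\mu,\psi_0,v)\mapsto\big(\mu,\Imag q(\mu,\psi_0,v)\big)
\]
has an inverse of norm at most $C(\Lambda)$. Moreover, if $\Imag q(\mu,\psi_0,v)=0$, then
\begin{equation}\label{eq:apriori}
\|\psi\|_2\le C\big(1+\|\varphi\|_\infty\big)\|\mu\|_2,
\end{equation}
where $C$ depends only on the reference pattern.
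\end{proposition}

\begin{proof}
We identify jet fields with their images in $\RS$. For the first statement it suffices to invert $\Imag:L\to\RS_\R$.

Let $q=a+b\in L$, with $a=a(v)$ and $b=b(0,\psi)$. Since $\omega$ vanishes on $L$,
\[
H(q,a-b)=\tfrac1{2\mathbf i}\,\omega(\bar q-q,a-b)=-\omega(\Imag q,a-b).
\]
On the other hand, Propositions \ref{prop:positive} and \ref{prop:negative} give
\[
\Real H(a+b,a-b)=H(a)-H(b)\ge c(\Lambda)\big(\|v\|_2^2+\|\psi\|_2^2\big).
\]
Hence $\|v\|_2+\|\psi\|_2\le C(\Lambda)\|\Imag q\|_2$. So $\Imag$ is injective on $L$ and has closed range.

Suppose $q'\in\RS_\R$ is $\omega$-orthogonal to this range. Since $L$ is a complex subspace and $\omega$ is real, $q'$ is orthogonal to $L$. By Lemma \ref{lem:iso} it lies in $L$. As $\Imag q'=0$, injectivity gives $q'=0$. By Lemma \ref{lem:S}, the range is all of $\RS_\R$.

For \eqref{eq:apriori}, let $q=a+b$ be real, now with $b=b(\mu,\psi)$. Then $H(q)=0$. Also $H(q,a)=\frac1{2\mathbf i}\omega(q,a)=0$ by \eqref{eq:aomega}. Therefore
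\[
H(b)=H(q-a)=H(a)\ge0,
\]
and Proposition \ref{prop:negative} gives \eqref{eq:apriori}.
\end{proof}

\subsection{Local diffeomorphism}

\begin{proposition}\label{prop:chart}
Let $x\in\Sigma$ be $\Lambda$-bounded. There is a real analytic embedding $\mu\mapsto x(\mu)$ of a ball around $0\in\HB$ into $\ell^2$, with values in $\Sigma$ and with $x(0)=x$, that has the following properties.
\begin{enumerate}[(i)]
\item Its image contains all points of $\Sigma$ within distance $c(\Lambda)$ of $x$. Its derivative at $0$ has norm at most $C(\Lambda)$.
\item $\pi(x(\mu))=[w_\mu\circ h_x]$.
\item If $\varphi_x\in A_2$, then $\varphi_{x(\mu)}\in A_2$, and as $\mu\to0$,
\[
\big|\,\|\varphi_{x(\mu)}\|_2-\|\varphi_x\|_2\,\big|\le C\big(1+\|\varphi_x\|_2\big)\|\mu\|_2+o(\|\mu\|_2).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: nearby projective structures.} For small $(\mu,\psi_0,v)\in\mathbb E$, solve
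\[
\chi=\psi_0+GL_\mu(\varphi+\chi)
\]
in $W^{10}$ by a Neumann series. Then $\tilde\varphi=\varphi+\chi$ satisfies $\db\tilde\varphi=L_\mu\tilde\varphi$. Since $\mu_{zzz}=0$, this is the integrability condition of the system
\[
\xi_{zz}=-\tfrac12\tilde\varphi\,\xi,\qquad\xi_{\bar z}=\mu\,\xi_z-\tfrac12\mu_z\,\xi .
\]
The ratio $\tilde f$ of two independent solutions is a local diffeomorphism. It has Beltrami coefficient $\mu$, and its Schwarzian, formed with $z$-derivatives, is $\tilde\varphi$.

In the coordinate centered at $p_i$, take the M\"obius map that has the same value and the same first two $z$-derivatives as $\tilde f$ at $0$. Let $\tilde z_i$ be its value at $v_i$. Define
\[
X(\mu,\psi_0,v)=\log(\widetilde{\cratio}/\cratio),
\]
where $\widetilde{\cratio}$ are the cross ratios of $\tilde z$.

Each component of $X$ is computed by integrating the system over a ball of radius $C(\Lambda)$. By \eqref{eq:lip}, it is holomorphic in the data, and it is bounded by $C(\Lambda)$ times their local norms. Thus $X$ is a holomorphic map into $\RS$, bounded by $C(\Lambda)$ on a ball of radius $c(\Lambda)$ in $\mathbb E$. Its derivative at $0$ is the map $q$.

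\emph{Step 2: the implicit function theorem.} Let $\Phi:\RS\to\ell^2(V)$ send $y$ to the sums in \eqref{eq:vertex} for the cross ratios $\cratio\, e^{y}$. This map is holomorphic and bounded on a ball of radius $c(\Lambda)$, and $\Phi\circ X=0$.

Summation by parts shows that $d\Phi_0(y)_i$ is $\sum_jy_{ij}/(z_j-z_i)$ times a factor that is bounded above and below. So $d\Phi_0$ has kernel $Q$. By \eqref{eq:aomega}, Lemma \ref{lem:S} and Proposition \ref{prop:positive}, its adjoint is bounded below by $c(\Lambda)$.

By Lemma \ref{lem:iso} and the inverse function theorem, $X$ therefore parametrizes a neighborhood of $0$ in $\Phi^{-1}(0)$. Cauchy's estimates show that the size of this neighborhood depends only on $\Lambda$. By Proposition \ref{prop:linear}, the set $\{\Imag X=0\}$ is a real analytic graph over a ball in $\HB$, again of uniform size. Let $x(\mu)=x+X$ on this graph. If $x'\in\Sigma$ is close to $x$, then $x'-x$ is a real element of $\Phi^{-1}(0)$. This proves (i).

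\emph{Step 3: the conformal structure.} In normalized charts, $\tilde f$ is uniformly $C^1$-close to $f$ on bounded balls. The cells of $x(\mu)$ are uniformly close to those of $x$. So they lift through the local inverses of $\tilde f$. This gives a local isomorphism of projective structures $Z_{x(\mu)}\to(\D,\tilde f)$ that sends each cell close to the corresponding cell of $x$. The map is proper, and hence it is an isomorphism.

The surface $(\D,\tilde f)$ is uniformized by $w_\mu$, and the new vertices are within bounded distance of the old ones. This proves (ii).

\emph{Step 4: the Schwarzian.} Consider the metric $g_\mu=\rho^2|dz+\mu\,d\bar z|^2$. The operator $\Delta-2$ is invertible on Sobolev spaces. So the implicit function theorem gives a function $u$ with $\|u\|_{W^{10}}\le C\|\mu\|_2$ such that $e^{2u}g_\mu$ has curvature $-1$. The map $w_\mu$ is an isometry from this complete metric onto $(\D,\rho)$. In particular, it is $(1+C\|\mu\|_2)$-bi-Lipschitz.

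Modulo automorphisms of $\D$, the $3$-jet of this isometry at a point is a smooth function of the jets of $u$ and $\mu$ there. Hence the Schwarzian $\varphi_\mu$ of $w_\mu$, formed with $z$-derivatives, satisfies $\|\varphi_\mu\|_2\le C\|\mu\|_2$. The chain rule gives
\[
(\varphi_{x(\mu)}\circ w_\mu)\,(\partial_zw_\mu)^2=\varphi+\chi-\varphi_\mu .
\]
Therefore $\|\varphi_{x(\mu)}\|_2=(1+O(\|\mu\|_2))\,\|\varphi+\chi-\varphi_\mu\|_2$. Along the graph, $\chi=\psi+o(\|\mu\|_2)$, where $\psi$ satisfies \eqref{eq:apriori}. Since $\|\varphi\|_\infty\le C\|\varphi\|_2$, this proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:manifold}]
By Proposition \ref{prop:bounded}, every $x\in\Sigma$ is $\Lambda$-bounded, with $\Lambda$ depending only on an upper bound for $\|x\|_2$. So Proposition \ref{prop:chart} provides charts for $\Sigma$, and their size is locally uniform.

Call $x$ regular if $\pi(x)\in T_0(1)$ and $\varphi_x\in A_2$. By (ii) and (iii), the chart around a regular point consists of regular points. Hence the regular set is open. It is also closed, because the charts have locally uniform size. It contains $0$, and therefore it contains $P(\Theta)$.
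\end{proof}

\subsection{Path lifting}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:chart}(ii), $\pi$ is a real analytic local diffeomorphism. Let $\gamma:[0,1]\to T_0(1)$ be a $C^1$ path, and let $x(t)$ be a lift defined on $[0,t_1)$.

By Proposition \ref{prop:chart}(iii), the function $N(t)=\|\varphi_{x(t)}\|_2$ is continuous. Its Dini derivatives are bounded by $C(1+N)\|\gamma'\|_{WP}$. Gronwall's inequality gives
\begin{equation}\label{eq:gronwall}
1+N(t)\le\big(1+N(0)\big)\exp\Big(C\int_0^t\|\gamma'\|_{WP}\Big).
\end{equation}
By Proposition \ref{prop:bounded}, all the patterns $x(t)$ are then $\Lambda$-bounded for a single $\Lambda$. By Proposition \ref{prop:chart}(i), $\|x'(t)\|_2\le C(\Lambda)\|\gamma'(t)\|_{WP}$. So $x(t)$ converges in $\ell^2$ as $t\to t_1$. The limit lies in the closed set $P(\Theta)$, and the lift extends.

Thus every $C^1$ path lifts from every starting point. Lifting the radial segments of a ball in a chart shows that the ball is evenly covered. Hence $\pi$ is a covering map. Since $P(\Theta)$ is connected and $T_0(1)$ is contractible, $\pi$ is a diffeomorphism. The bound on $\varphi_x$ follows from \eqref{eq:gronwall} applied to paths starting at $\pi(0)$, where $N(0)=0$.
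\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Circle packings}

Take a circle packing that fills the hyperbolic plane, whose tangency graph is a triangulation and whose radii are bounded above and below. Add the dual circle of each interstice. The result is a reference pattern with $\Theta\equiv\pi/2$, whose vertices are the points of tangency. The patterns with these angles are the unbranched packings on the sphere with the same triangulation.

\begin{corollary}
Every Weil--Petersson homeomorphism is induced by a square-summable deformation of the given packing. This deformation is unique up to M\"obius transformations.
\end{corollary}

The corollary applies to the packings in which all vertices have the same degree $d\ge7$. It also applies to lifts of packings from closed hyperbolic surfaces. For such a lift, a nontrivial periodic deformation is never square-summable. So Theorem \ref{thm:main} and the conjecture for closed surfaces concern different deformations of the same pattern.

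\subsection{Euclidean deformations}

Consider patterns in $\C$ with angles $\Theta$ whose Euclidean radii are $e^u$ times those of the reference pattern, where $u:F\to\R$ has finite Dirichlet energy. This is the kind of deformation studied in \cite{Lam26}.

The central angle of each edge is a smooth function of the ratio of the two adjacent radii, and the cross ratios are smooth functions of these angles. So $x$ is square-summable and depends continuously on $u$ in the Dirichlet norm. Every such pattern that can be joined to the reference pattern by a path of such patterns therefore lies in $P(\Theta)$. By Theorem \ref{thm:main}, it is determined up to a M\"obius transformation by its boundary homeomorphism.

\section{Discussion and open questions}\label{sec:discussion}

The proof of Theorem \ref{thm:main} applies to any component of $\Sigma$ that contains a regular point, and it shows that this component is a copy of $T_0(1)$. It does not exclude further components.

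\begin{question}
Is the set $\Sigma$ of all square-summable patterns connected?
\end{question}

By Lemma \ref{lem:qc}, the projection $\pi$ is defined for all bounded $x$, with values in the universal Teichm\"uller space. Our argument does not extend to this setting. The form $H$ need not converge there, and Case 2 of Proposition \ref{prop:bounded} uses the $L^2$ norm of the Schwarzian.

\begin{question}
Which quasisymmetric homeomorphisms are induced by patterns with bounded $x$? Do they determine the pattern?
\end{question}

\end{document}
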